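\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tb}{\mathbf{t}}

\title{Uniqueness and convexity of confined droplets\\ in liquid two-layer thin film models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sharp-interface energy that governs two immiscible thin liquid layers when the thickness of the adsorbed film tends to zero. Its minimizers are known explicitly if the container is a disc, or if the free lens fits into the container. We characterize them for every bounded convex planar container and every mass, with no regularity assumption on the wall. The minimizer is unique up to translations, the set covered by the upper liquid is convex, and there is no other convex solution of the contact-angle conditions with the same mass. The proof combines an inequality of Brunn--Minkowski type in hodograph variables with a nodal domain argument for a dual problem, in which the wall is replaced by the force it exerts. As a consequence, among the subsets of given area of a planar convex domain, the one with the largest torsional rigidity is convex and unique up to translations.
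\end{abstract}

\section{Introduction}

A thin liquid film that dewets from another liquid breaks up into lenses floating on the lower layer. At the rim of a lens three interfaces meet, and their angles obey the Neumann triangle construction. Lubrication models replace this junction by an intermolecular potential, which leaves an adsorbed film of small thickness $\eps$ between the lenses. For a single layer on a solid, the stationary states of such models were analysed by Bertozzi et al.~\cite{BGW}, and the limiting droplets by Otto et al.~\cite{ORS}.

For two layers, Jachalski et al.~\cite{JHKPW} computed the $\Gamma$-limit of the energy as $\eps\to0$. They then minimized it in a ball, with the thickness of the upper layer vanishing at the wall, and showed by symmetric rearrangement that the minimizer is a parabolic lens, unique up to translations. Rearrangement applies to another container only as long as the round lens fits into it. A larger droplet is pressed against the wall and solves a free boundary problem that has no symmetry and no explicit solution. The present paper is concerned with this regime.

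The problem is closely related to maximizing torsional rigidity among subsets of given area of a box. Regularity for problems of this kind is well developed, see Brian\c{c}on \cite{Bri}, Chang-Lara \& Savin \cite{CS} and the survey by Lamboley \& Pierre \cite{LP}. Less is known about the shape of the solutions. For the first Dirichlet eigenvalue, the question whether a convex box forces convex optimal sets is raised by Henrot \cite[Section 3.4]{Hen}. For drops with surface tension, the corresponding question in a convex container or potential is settled in the plane, see Stredulinsky \& Ziemer \cite{SZ}, McCann \cite{McC} and De Philippis \& Goldman \cite{DG}. In higher dimensions, convexity and uniqueness hold for large volumes, see Alter et al.~\cite{ACC} and Bagagiolo et al.~\cite{BDG}. The planar arguments use that convexification shortens curves, which has no counterpart for our energy. The arguments for large volumes use that the volume constraint can be replaced by a Lagrange multiplier. This fails for the lens, which is a saddle point of its Lagrangian.

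We show that in the physical case of a planar base, the existence and uniqueness theorem of \cite{JHKPW} holds for every convex container and every mass. The minimizer is unique up to translations, has convex support, and is the only convex solution of the contact-angle conditions (Theorem~\ref{thm:main}). To our knowledge, neither convexity nor uniqueness for all masses was known in any container other than the disc.

After the formulation of the problem, Section 3 constructs a convex stationary droplet. In Section 4 we compare it with all other convex sets. The independent variables there are Payne's function $w+|\nabla w|^2/2$, see \cite{Pay}, and the direction of $\nabla w$. Levels are matched by volume, as in the classical proof of the Brunn--Minkowski theorem by Kneser and S\"uss \cite[Section 7.1]{Sch}. Section 5 removes the restriction to convex competitors. We replace the wall by its reaction force, which restores translation invariance, and then count the nodal domains of directional derivatives. This last device is familiar from Cabr\'e \& Chanillo \cite{CC} and from the shadow problem solved by Ghomi \cite{Gho}. Section 6 contains the main theorem and its consequences for the model with $\eps>0$ and for torsional rigidity.

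\section{Formulation}

By a convex domain we mean a nonempty bounded open convex subset of $\R^2$. Let $\Omega$ be a convex domain, $\sigma>0$ the ratio of the surface tensions, and $\Phi(1)<0$ the minimum of the intermolecular potential. The heights $h_1$ of the liquid-liquid interface and $h_2$ of the free surface have the sharp-interface energy
\begin{equation}\label{E}
E(h_1,h_2)=\int_\Omega \frac\sigma2|\nabla h_1|^2+\frac12|\nabla h_2|^2+|\Phi(1)|\,\chi_{\{h_2>h_1\}} .
\end{equation}
As in \cite[Section 5.2]{JHKPW}, we minimize $E$ for given $m_1,m_2>0$ in
\[
X=\Big\{(h_1,h_2)\in H^1(\Omega)^2:\ \int_\Omega h_1=m_1,\ \int_\Omega(h_2-h_1)=m_2,\ 0\le h_2-h_1\in H^1_0(\Omega)\Big\}.
\]
Put $\gamma^2=2|\Phi(1)|(\sigma+1)/\sigma$, $u=(h_2-h_1)/\gamma$ and $g=(\sigma h_1+h_2)/(\sigma+1)$. Then
\[
E=\frac{\sigma+1}2\int_\Omega|\nabla g|^2+|\Phi(1)|F(u),\qquad F(u):=\int|\nabla u|^2+\chi_{\{u>0\}} .
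\]
Hence the minimizers of $E$ are the pairs
\begin{equation}\label{h12}
h_1=\bar g-\frac{\gamma}{\sigma+1}u,\qquad h_2=\bar g+\frac{\sigma\gamma}{\sigma+1}u,\qquad \bar g=\frac1{|\Omega|}\Big(m_1+\frac{m_2}{\sigma+1}\Big),
\end{equation}
where $u$ solves, with $m=m_2/\gamma$,
\begin{equation}\label{P}
\min\big\{F(u):\ 0\le u\in H^1_0(\Omega),\ M(u)=m\big\},\qquad M(u):=\int u .
\end{equation}
Functions are extended by zero to $\R^2$. The dilation $u^s(x)=s\,u(x/s)$ multiplies $F$ by $s^2$ and $M$ by $s^3$.

For a bounded open set $\omega$ let $A(\omega)$ be its area and let $w_\omega\in H^1_0(\omega)$ solve $-\Delta w_\omega=1$. The torsional rigidity is
\[
T(\omega)=\int w_\omega=\max_{v\in H^1_0(\omega)}\int 2v-|\nabla v|^2 .
\]
Among functions in $H^1_0(\omega)$ of mass $m$, the Dirichlet integral has its minimum $m^2/T(\omega)$ at $mw_\omega/T(\omega)$.

We write $\n=(\cos\theta,\sin\theta)$ and $\tb=(-\sin\theta,\cos\theta)$, and $H_\omega(\theta)=\sup_{x\in\omega}x\cdot\n$ for the support function. We use two known facts about convex domains $\omega$.
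\begin{itemize}
\item[(C1)] The Hessian of $\sqrt{w_\omega}$ is negative definite in $\omega$ \cite{ML,CF}. So $w_\omega$ has a single critical point, which is a nondegenerate maximum, and its other level sets in $\omega$ are analytic curves of positive curvature.
\item[(C2)] The gradient $\nabla w_\omega$ has nontangential limits in $L^2(\p\omega)$. Let $\mu_\omega$ be the image of $(|\nabla w_\omega|^2-1)\,ds$ on the circle of normals. Then $A$, $T$ and, in the weak sense, $\mu_\omega$ are continuous under Hausdorff convergence. For each convex domain $\omega'$, the functions $T(\omega+t\omega')$ and $A(\omega+t\omega')$ have right derivatives at $t=0$, whose difference is $\int H_{\omega'}\,d\mu_\omega$. See Colesanti \& Fimiani \cite{CoF} for $T$ and \cite{Sch} for $A$.
\end{itemize}
Translation invariance and homogeneity give
\begin{equation}\label{poh}
\int\n\,d\mu_\omega=0,\qquad \int H_\omega\,d\mu_\omega=4T(\omega)-2A(\omega).
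\end{equation}

\section{Existence of convex stationary solutions}

Let $\omega$ be a convex domain and $w=w_\omega$. Away from the maximum point we define $q$, $\theta$ and $p$ by
\[
\nabla w=-q\,\n(\theta),\quad q>0,\qquad p=w+\tfrac12q^2 ,
\]
and we put $\bar p=\max w$. By (C1), the pair $(w,\theta)\in(0,\bar p)\times S^1$ is a system of coordinates. Let $a=w_{\n\n}$, $b=w_{\n\tb}$, $c=w_{\tb\tb}$, so that $a+c=-1$ and $c<0$. In terms of the forms $\xi=\n\cdot dx$ and $\eta=\tb\cdot dx$ we have
\begin{equation}\label{forms}
dw=-q\xi,\qquad dq=-a\xi-b\eta,\qquad q\,d\theta=-b\xi-c\eta,\qquad dp=q(c\xi-b\eta).
\end{equation}
On a curve $\theta=\text{const}$ this yields
\begin{equation}\label{mono}
\frac{dp}{dw}=\frac{b^2+c^2}{|c|}>0,\qquad \frac{d(x\cdot\n)}{dw}=-\frac1q .
\end{equation}

\begin{definition}
A convex domain $\omega$ is \emph{steep} if $p\ge1/2$ in $\omega$. A convex domain $\omega\subset\Omega$ is a \emph{stationary droplet} with pressure $\lambda>0$ if $\lambda\omega$ is steep and
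\begin{equation}\label{slack}
\int(H_{\lambda\Omega}-H_{\lambda\omega})\,d\mu_{\lambda\omega}=0 .
\end{equation}
Its profile is $\lambda w_\omega$ and its mass is $\lambda T(\omega)$.
\end{definition}

If $\omega$ is steep, the smooth domains
\begin{equation}\label{approx}
\omega^\delta=(1-2\delta)^{-1/2}\{w_\omega>\delta\}
\end{equation}
have torsion functions with slope at least $1$ on the boundary. Hence $\mu_\omega\ge0$ by (C2). This measure is the force between droplet and wall, and \eqref{slack} says that it acts only where they touch. Dilating the whole configuration by $\lambda$, we can always arrange that $\lambda=1$.

\begin{proposition}\label{prop:exist}
For every $m>0$ there is a stationary droplet of mass $m$ in $\Omega$.
\end{proposition}

\begin{proof}
By Blaschke's selection theorem, $m^2/T+A$ has a minimizer $\omega$ among the convex domains contained in $\Omega$. We dilate so that $m=T(\omega)$.

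Suppose that $\omega$ is not steep. Then $2p(x_0)=c_1^2<1$ at some noncritical point $x_0$. Let $\theta=\theta(x_0)$ and $y=H_\omega(\theta)-x\cdot\n(\theta)$. By \eqref{mono}, $q\le c_1$ on the curve $\theta=\text{const}$ between $x_0$ and $\p\omega$. This curve consists of the points of the level sets of $w$ at which $y$ is smallest. The second formula in \eqref{mono} therefore gives $w\le c_1y$ for $y\le w(x_0)/c_1$.

Fix $c_2\in(c_1,1)$ and $0<y_1<\min\{c_2-c_1,\,w(x_0)/c_1\}$. For small $\delta>0$ the function $\psi=c_2(y-\delta)-(y-\delta)^2/2$ is positive for $\delta<y\le y_1$ and exceeds $w$ at $y=y_1$. Let $\omega'=\omega\cap\{y>\delta\}$. Define $v\in H^1_0(\omega')$ by $v=\min(w,\psi)$ for $\delta<y<y_1$ and $v=w$ for $y\ge y_1$. Since $-\Delta\psi=1$,
\[
\int_{\omega'}(|\nabla v|^2-2v)-(|\nabla w|^2-2w)\le-2\int_{\omega'}\nabla\psi\cdot\nabla(w-v)-(w-v)=2c_2\int_{\{y=\delta\}}w .
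\]
The last integral is at most $\int_{\omega\setminus\omega'}|\nabla w|$. Hence
\[
T(\omega)-T(\omega')\le\int_{\omega\setminus\omega'}2c_2|\nabla w|-|\nabla w|^2+2w\le(c_2^2+2\delta)\big(A(\omega)-A(\omega')\big).
\]
As $T(\omega')\to T(\omega)=m$, the domain $\omega'$ has a smaller value of $m^2/T+A$ for small $\delta$. This is a contradiction, so $\omega$ is steep and $\mu_\omega\ge0$.

Finally, comparison with $(1-t)\omega+t\Omega$ and (C2) give $\int(H_\Omega-H_\omega)\,d\mu_\omega\le0$. Since the integrand is nonnegative, \eqref{slack} follows.
\end{proof}

\section{Hodograph variables and a comparison inequality}

For $f,g\in H^1(S^1)$ let $\langle f,g\rangle=\int_{S^1}(fg-f'g')\,d\theta$. This form is positive on constants, vanishes on first harmonics and is negative on all higher harmonics. Consequently, if $\langle g,g\rangle>0$, we have Minkowski's inequality
\begin{equation}\label{mink}
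\langle f,g\rangle^2\ge\langle f,f\rangle\langle g,g\rangle ,
\end{equation}
with equality only if $f$ is a multiple of $g$ plus a first harmonic. If also $\langle f,f\rangle>0$, and $f,g$ have positive means, then $\langle f,g\rangle>0$.

\subsection{The hodograph of a smooth domain}

In this subsection $\p\omega$ is smooth with positive curvature, and the maximum point of $w$ is the origin. Let $H=H_\omega$, let $\rho=H+H''$ be the radius of curvature, and let $q_b(\theta)$ be the value of $q$ at the boundary point with normal $\n(\theta)$. By \eqref{mono}, $(p,\theta)$ are coordinates on $\overline\omega\setminus\{0\}$, with range $q_b^2/2\le p<\bar p$. On this range we regard $q$ and
\[
k=x\cdot\n-q
\]
as functions of $(p,\theta)$. For $0\le p<q_b^2/2$ we continue them by $q=\sqrt{2p}$ and $k=H-\sqrt{2p}$, and we denote the characteristic function of this zone by $\chi$. Finally we set
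\[
\cA(p)=\tfrac12\langle k,k\rangle,\qquad \alpha(p)=\int_{S^1}(q_b-\sqrt{2p})^+\rho\,d\theta,\qquad \beta(p)=\tfrac12\int_{S^1}q^2\,d\theta .
\]

\begin{lemma}\label{lem:hodo}
The function $k$ is locally $C^{1,1}$ on $(0,\bar p)\times S^1$, and
\begin{equation}\label{pde}
k_p=-\frac1q,\qquad k+k_{\theta\theta}+q^2q_p=\rho\chi,\qquad 0<k\le H-\sqrt{2p}.
\end{equation}
Moreover $\cA=\alpha+\beta>0$.
\end{lemma}

\begin{proof}
By \eqref{forms}, $dk=\xi-dq+(x\cdot\tb)\,d\theta=-dp/q+(x\cdot\tb)\,d\theta$. Thus $k_p=-1/q$ and $k_\theta=x\cdot\tb$ in $\omega$. On $\p\omega$ these values agree with those of the continuation, because $x\cdot\tb=H'$ there.

On a curve $p=\text{const}$ in $\omega$, the pair $(\xi,\eta)$ is proportional to $(b,c)$, and $d(x\cdot\tb)=\eta-(k+q)\,d\theta$. Therefore
\[
k+k_{\theta\theta}=-\frac{qc}{b^2+c^2}-q=q\,\frac{ac-b^2}{b^2+c^2}.
\]
On a curve $\theta=\text{const}$, $(\xi,\eta)$ is proportional to $(c,-b)$, which gives $q\,q_p=-(ac-b^2)/(b^2+c^2)$. This proves the differential equation in $\omega$. In the continuation zone it is immediate.

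As $p\to\bar p$, the functions $k$, $k_\theta$ and $q$ tend to zero, so $k>0$. Since $q^2\le2p$, the function $k+\sqrt{2p}$ is nonincreasing in $p$, and it equals $H$ at $p=0$. Lastly,
\[
\cA'=\int k_p(k+k_{\theta\theta})\,d\theta=-\frac1{\sqrt{2p}}\int\rho\chi\,d\theta+\int q\,q_p\,d\theta=\alpha'+\beta',
\]
and all three functions tend to zero at $\bar p$.
\end{proof}

For $\bar p>1/2$ we define
\[
V(\omega)=\int_{1/2}^{\bar p}\cA\,dp,\qquad N(\omega)=\frac13\int_{S^1}k(\tfrac12,\theta)\,d\theta+\frac13\int_{1/2}^{\bar p}\beta\,dp .
\]

\begin{lemma}\label{lem:NV}
We have $\cA\le A(\omega)$. If $\bar p>1/2$, then $2(N-V)\le A-T-\pi$, with equality if $q_b\ge1$.
\end{lemma}

\begin{proof}
For $0\le r<\sqrt{2\bar p}$ let
\[
I(r)=\frac{r^3}3\int_{S^1}k(\tfrac{r^2}2,\theta)\,d\theta+\int_{r^2/2}^{\bar p}\Big(\frac\beta3-\cA\Big)dp,
\]
so that $I(1)=N-V$. We first compute $I(0)$. For fixed $\theta$ we have $dp=dw+q\,dq$, where $w=0$ in the continuation zone, and $q$ vanishes at $p=0$ and at $p=\bar p$. Since $dw\,d\theta=|c|\,dx=(1+a)\,dx$,
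\[
2\int_0^{\bar p}\beta\,dp=\iint q^2\,dw\,d\theta=\int_\omega q^2+\nabla w\cdot\nabla\frac{q^2}2=\frac32T-\frac12\int_{\p\omega}q^3\,ds .
\]
Also $\int_0^{\bar p}\alpha\,dp=\frac16\int_{\p\omega}q^3\,ds$. With $\cA=\alpha+\beta$ we obtain $I(0)=-T/2$.

Next, evaluating at $p=r^2/2$ and using $r^3/(3q)+q^2/6\ge r^2/2$,
\[
\frac{I'(r)}r=r\int k\,d\theta-\int\Big(\frac{r^3}{3q}+\frac{q^2}6\Big)d\theta+\cA\le\frac12\langle k+r,k+r\rangle-2\pi r^2 .
\]
By \eqref{pde}, $0<\langle k+r,H\rangle=\int(k+r)\rho\,d\theta\le\langle H,H\rangle=2A$. So \eqref{mink} gives
\[
2\cA\le\langle k+r,k+r\rangle\le2A .
\]
Thus $I'(r)\le rA-2\pi r^3$. Equality holds if $q_b\ge r$, because then $q=r$ and $k+r=H$. Integration over $(0,1)$ completes the proof.
\end{proof}

\subsection{Comparison with convex sets}

\begin{proposition}\label{prop:compare}
Let $\omega_0$ be steep and put $G(\omega)=A(\omega)-T(\omega)+\int H_\omega\,d\mu_{\omega_0}$. For every convex domain $\omega$ there is $s>0$ such that either $G(s\omega)>G(\omega_0)$ or $s\omega$ is a translate of $\omega_0$.
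\end{proposition}

\begin{proof}
By \eqref{poh}, $G$ is translation invariant, so we place all maximum points at the origin.

\emph{Smooth domains.} Let $\omega_0$ and $\omega$ be as in the previous subsection, with $q_b\ge1$ on $\p\omega_0$. In terms of the hodograph of $\omega$ we have
\begin{equation}\label{Vs}
V(s\omega)=s^4\int_{1/(2s^2)}^{\bar p}\cA\,dp,
\end{equation}
which increases continuously from $0$ to $\infty$. Choose $s$ such that $\omega_1=s\omega$ satisfies $V(\omega_1)=V(\omega_0)$. We mark the quantities belonging to $\omega_i$ by the index $i$. Define the increasing bijection $\varphi:[\frac12,\bar p_0]\to[\frac12,\bar p_1]$ by
\begin{equation}\label{match}
\int_{\varphi(p)}^{\bar p_1}\cA_1=\int_p^{\bar p_0}\cA_0,\qquad\text{so that}\quad\cA_1(\varphi)\varphi'=\cA_0 .
\end{equation}
Put $\tilde k(p,\theta)=k_1(\varphi(p),\theta)$ and $\tilde q(p,\theta)=q_1(\varphi(p),\theta)$. All integrals in $p$ below extend over $(\frac12,\bar p_0)$.

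We multiply the equation for $k_0$ by $\tilde k$ and integrate by parts in $p$. As $q_0(\frac12,\theta)=1$ and $\tilde k_p=-\varphi'/\tilde q$, the result is
\[
\int\langle\tilde k,k_0\rangle\,dp=\frac13\int k_1(\tfrac12,\theta)\,d\theta-\iint\frac{\varphi'q_0^3}{3\tilde q}+\iint\tilde k\rho_0\chi_0 .
\]
In the last term we use $\tilde k\le H_1-\sqrt{2\varphi}$ and $\int\rho_0\chi_0\,d\theta=-\sqrt{2p}\,\alpha_0'$. Since $d\mu_{\omega_0}=(q_{b,0}^2-1)\rho_0\,d\theta$, this gives
\[
\iint\tilde k\rho_0\chi_0\le\frac12\int H_1\,d\mu_{\omega_0}-\alpha_0(\tfrac12)-\int\alpha_0\,(2\sqrt{p\varphi})'\,dp .
\]
Consider the three functions of $p$
\begin{gather*}
R_1=\langle\tilde k,k_0\rangle-\frac{2\cA_0}{\sqrt{\varphi'}},\qquad
R_2=\varphi'\int\Big(\frac{\tilde q^2}6+\frac{q_0^3}{3\tilde q}-\frac{q_0^2}2\Big)d\theta,\\
R_3=\beta_0\Big(\varphi'+\frac2{\sqrt{\varphi'}}-3\Big).
\end{gather*}
The first is nonnegative by \eqref{mink} and \eqref{match}, the other two by the inequality of arithmetic and geometric means. The same inequality gives
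\[
(2\sqrt{p\varphi})'+\frac2{\sqrt{\varphi'}}=\sqrt{\frac\varphi p}+\varphi'\sqrt{\frac p\varphi}+\frac2{\sqrt{\varphi'}}\ge4 .
\]
Using $\cA_0=\alpha_0+\beta_0$ and $\frac13\int_{1/2}^{\bar p_1}\beta_1=\frac16\iint\varphi'\tilde q^2$, we arrive at
\[
N(\omega_1)+\frac12\int H_1\,d\mu_{\omega_0}\ge\alpha_0(\tfrac12)+\int(4\alpha_0+3\beta_0)\,dp+\int(R_1+R_2+R_3)\,dp .
\]
For $\omega_1=\omega_0$ every step is an equality and the $R_i$ vanish. Subtracting the two relations and applying Lemma~\ref{lem:NV}, we obtain
\begin{equation}\label{rem}
G(\omega_1)-G(\omega_0)\ge2\int(R_1+R_2+R_3)\,dp .
\end{equation}

\emph{General domains.} We apply \eqref{rem} to the domain $\omega_0^\delta$ from \eqref{approx} and to $\{w_\omega>\delta\}$, with dilation factors $s_\delta$ and maps $\varphi_\delta$. By \eqref{mono}, in any convex domain the points where $p$ is close to $\bar p$ lie close to the origin. Hence $k$ and $q$ are defined and smooth for $p$ near $\bar p$ even if the boundary is rough, and there they are locally $C^2$ limits of the functions belonging to the approximating domains.

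Steepness and \eqref{mono} imply $\bar p_0>1/2$. Together with $\cA\le A$, this shows that $V(\omega_0^\delta)$ stays bounded and bounded away from zero. By \eqref{Vs}, a subsequence of $s_\delta$ converges to some $s\in(0,\infty)$, and $\omega_1=s\omega$ has $\bar p_1>1/2$. Now (C2) gives $G(\omega_1)\ge G(\omega_0)$.

\emph{Equality.} Suppose that $G(\omega_1)=G(\omega_0)$. Then the right-hand side of \eqref{rem} tends to zero with $\delta$. On an interval $(\bar p_0-\eps,\bar p_0)$, the maps $\varphi_\delta$ converge locally in $C^1$ to the map $\varphi$ defined by \eqref{match}. By Fatou's lemma, $R_1=R_2=R_3=0$ there. So $\varphi'=1$, $\tilde q=q_0$, and $\tilde k-k_0$ is a first harmonic in $\theta$. This harmonic is independent of $p$, because $k_p=-1/q$, and it vanishes at $\bar p_0$. Since $x=(k+q)\n+k_\theta\tb$ and $w=p-q^2/2$, we get $w_1-w_0=\bar p_1-\bar p_0$ near the origin. By analyticity this holds in $\omega_0\cap\omega_1$.

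It remains to see that $\bar p_1=\bar p_0$. Fix $p_*\in(\bar p_0-\eps,\bar p_0)$. For $\frac12\le p\le p_*$, the function $q$ of $\omega_0^\delta$ is bounded below uniformly in $\delta$. Indeed, $q^2\ge1/2$ where $w\le1/4$, and the remaining points stay away from the boundary and from the origin. The function $t+2/\sqrt t-3$ is convex and vanishes only at $t=1$. So $\int R_3\to0$ and Jensen's inequality show that the mean of $\varphi_\delta'$ over $(\frac12,p_*)$ tends to $1$. Thus $\varphi(p_*)=p_*$, and $\bar p_1=\bar p_0$. Hence $w_1=w_0$ in $\omega_0\cap\omega_1$, which forces $\omega_1=\omega_0$.
\end{proof}

\section{Convexity via a dual problem}

\subsection{Regularity}

In this and the next subsection, $u$ solves \eqref{P} in a convex domain $K$. We write $\omega=\{u>0\}$, $\Gamma=\p\omega\cap K$ and $\Sigma=\p\omega\cap\p K$. For smooth walls, sharper results than (ii) below are available \cite{CS}. We need a statement that covers all convex walls.

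\begin{lemma}\label{lem:reg}
\emph{(i)} The function $u$ is Lipschitz in $\R^2$, and $-\Delta u=\lambda$ in $\omega$ for a constant $\lambda>0$. Locally, $\Gamma$ is an analytic curve with $\omega$ on one side, $u|_\omega$ continues analytically across it, and $|\nabla u|=1$ on $\Gamma$.

\emph{(ii)} At every $z\in\Sigma$, $K$ has a single outer normal $\nu(z)$. As $x\to z$ in $\omega$,
\[
\liminf|\nabla u(x)|\ge1,\qquad \nabla u(x)/|\nabla u(x)|\to-\nu(z).
\]
In particular, near $z$ the set $\omega$ is the subgraph, in direction $\nu(z)$, of a Lipschitz function with derivative zero at $z$.
\end{lemma}

\begin{proof}
(i) Comparing $u$ with $mv/M(v)$, we find a constant $C$ such that
\begin{equation}\label{quasi}
F(u)\le F(v)+C\|u-v\|_{L^1}\qquad\text{for all }0\le v\in H^1_0(K).
\end{equation}
Let $F_B$ denote the energy in a disc $B\subset K$ of small radius $r$. If $v=u$ outside $B$, the Cauchy--Schwarz and Poincar\'e inequalities give $\|u-v\|_{L^1}\le Cr(F_B(u)+F_B(v))$. Hence $F_B(u)\le(1+Cr)F_B(v)$, that is, $u$ is an almost minimizer of the Alt--Caffarelli functional. Almost minimizers are locally Lipschitz, with $\|\nabla u\|_{L^\infty(B_{1/2})}\le C(1+\|u\|_{H^1(B_1)})$. In the plane their free boundary is $C^{1,\alpha}$, and their blow-ups are half-plane solutions of slope one, see \cite[Theorems 1.1 and 1.2]{DS} and \cite{DET}. Variations inside $\omega$ give the equation, and analyticity follows from \cite{KN}.

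Since $-\Delta u\le\lambda$ in $K$, convexity gives $u\le\lambda w_K\le C\operatorname{dist}(\cdot,\p K)$. The interior estimate at the scale $\operatorname{dist}(x,\p K)$, combined with Caccioppoli's inequality, then bounds $|\nabla u(x)|$ uniformly.

(ii) We have $\sup_{B_r(z)}u\ge c_0r$ for $z\in\p\omega$ and small $r$. This is the nondegeneracy estimate of \cite[Lemma 3.4]{AC}, see \cite[Lemma 1]{Buc} for the version with a source term. Its proof uses \eqref{quasi} only for $v\le u$, so it applies on $\p K$ as well.

Let $z_j\in\Sigma$, $z_j\to z$, $r_j\to0$ and $u_j(x)=u(z_j+r_jx)/r_j$. A subsequence converges locally uniformly to a Lipschitz function $u_\infty\ge0$. This limit is subharmonic, harmonic where it is positive, and nondegenerate at $0$. For $z_j=z$ it vanishes outside the tangent cone of $K$, so by the Phragm\'en--Lindel\"of theorem this cone is a half-plane. We take it to be $\Pi=\{x_2>0\}$. By convexity, $(K-z_j)/r_j\to\Pi$ for every choice of $z_j\to z$.

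The function $u_\infty$ minimizes $F$ locally among Lipschitz functions that vanish outside $\Pi$. To see this, use $\zeta(v-\delta_j)^++(1-\zeta)u_j$ in the rescaled form of \eqref{quasi}, where $v$ is a competitor, $\zeta$ is a cutoff function, and $\delta_j\to0$ slowly. The same argument shows that energies converge along such limits.

The one-homogeneous extension of a trace on $\p B_r$ is such a competitor. Therefore the function
\[
W(r)=r^{-2}F_{B_r}(u_\infty)-r^{-3}\int_{\p B_r}u_\infty^2
\]
is nondecreasing, and it is constant only if $u_\infty$ is one-homogeneous \cite{Wei}. Blow-ups and blow-downs of $u_\infty$ are thus homogeneous. They are nonzero, supported in $\overline\Pi$ and harmonic where positive, so they are positive multiples of $x_2^+$. Hence $W(0+)=W(\infty)=\pi/2$ and $u_\infty=c_\infty x_2^+$. Moving the boundary inwards with speed $\zeta\ge0$ changes the energy at the rate $(c_\infty^2-1)\int\zeta$, so $c_\infty\ge1$.

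Now let $\omega\ni x_j\to z$. Let $z_j$ be a point of $\Sigma$ nearest to $x_j$, and put $r_j=|x_j-z_j|$. Along a subsequence, $y_j=(x_j-z_j)/r_j\to y\in\overline\Pi$. If $y\in\Pi$, interior estimates give $\nabla u(x_j)\to(0,c_\infty)$.

If $y\in\p\Pi$, we use that $B_1(y_j)$ contains no point of the rescaled $\Sigma$. In this disc $u_j$ is a classical solution of $-\Delta u_j=r_j\lambda$, with slope one on its whole free boundary. If $c_\infty>1$, a strictly subharmonic barrier with slope greater than one could be slid to touch $u_j$ from below near $y$, which is impossible. So $c_\infty=1$, and $u_j$ is arbitrarily close to $x_2^+$. Flat solutions with small right-hand side satisfy uniform $C^{1,\alpha}$ estimates up to the free boundary \cite{DeS}. Hence $\nabla u(x_j)\to(0,1)$.

This proves the two limits. They show that near $z$ the function $u$ increases in a cone of directions around $-\nu(z)$ of opening arbitrarily close to $\pi$, which gives the last assertion.
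\end{proof}

\subsection{Nodal domains}

We now assume that $K$ is the convex hull of $\omega$. For a unit vector $e$, the derivative $u_e$ is continuous on $\omega\cup\Gamma$. Its \emph{nodal domains} are the components of $\{u_e\ne0\}$ in $\omega\cup\Gamma$. We call a nodal domain $D$ \emph{free} if $e\cdot\nu(z)=0$ for all $z\in\overline D\cap\Sigma$. If $D$ is not free, then by Lemma~\ref{lem:reg} its points can be joined within $D$ to some $z\in\Sigma$ at which $-e\cdot\nu(z)$ has the sign of $u_e$ on $D$.

\begin{lemma}\label{lem:free}
If $\omega\ne K$, then some derivative $u_e$ has a free nodal domain.
\end{lemma}

\begin{proof}
Suppose that there is none.

\emph{Case 1: $\Sigma\ne\p K$.} Then $\p K$ contains an open segment that is disjoint from $\overline\omega$ and has endpoints $z_\pm\in\Sigma$. Choose coordinates such that the segment lies on $\{x_2=0\}$, $K$ lies below it, and $z_-$ is its left end. Let $e=(1,0)$.

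To the right of $z_-$, the boundary of $\omega$ is a graph that leaves the segment tangentially, and so lies in $\Gamma$. It has a point $y_-$ of negative slope, where $u_e<0$. Likewise there is $y_+\in\Gamma$ near $z_+$ where $u_e>0$. The vertical segments from $y_\pm$ up to $\{x_2=0\}$ meet $\overline\omega$ only at $y_\pm$.

Continue the left one within $\{u_e<0\}$ to a point of $\p K$ with $e\cdot\nu>0$, and the right one within $\{u_e>0\}$ to a point with $e\cdot\nu<0$. We obtain two disjoint paths in $\overline K$ whose endpoints interlace on $\p K$. This is impossible.

\emph{Case 2: $\Sigma=\p K$.} Then $\p K$ is $C^1$, and a component $\omega'$ of $\omega$ contains all points of $K$ near $\p K$. Since $\omega\neq K$, there is a smooth Jordan curve $\Gamma'\subset\p\omega'\cap K$, and $\omega'$ lies outside it. Let $x_0$ be a maximum point of $u$ in $\omega'$.

For $\theta\in\R$ and $e=\n(\theta)$, let $\Sigma_\theta$ be the open arc of $\p K$ on which $e\cdot\nu<0$. Every positive nodal domain reaches this arc, so $P_\theta=\{u_e>0\}\cup\Sigma_\theta$ is path connected. No loop in $P_\theta$ winds around $x_0$. Indeed, $u_e$ is harmonic, not identically zero in $\omega'$, and vanishes at $x_0$. So it is negative at points arbitrarily close to $x_0$, and these can be joined to $\p K$ and on to infinity without meeting $P_\theta$.

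Hence $\arg(x-x_0)$ has a continuous branch $\vartheta_\theta$ on $P_\theta$. On $\Sigma_\theta$ the vector $x-x_0$ never points in direction $e$, so we can normalize by $\theta<\vartheta_\theta<\theta+2\pi$ there. Then $\vartheta_{\theta+2\pi}=\vartheta_\theta+2\pi$. A path from $x$ to $\Sigma_\theta$ in $P_\theta$ remains in $P_{\theta'}$ for $\theta'$ near $\theta$, so $\vartheta_\theta(x)$ is locally constant in $\theta$.

Now let $x$ run once counterclockwise around $\Gamma'$, and write $\nabla u(x)=\n(\theta(x))$. Then $x\in P_{\theta(x)}$, and $\theta(x)$ increases by $2\pi$. So $\vartheta_{\theta(x)}(x)$ is a continuous argument of $x-x_0$ that increases by $2\pi$. But $x_0$ lies outside $\Gamma'$, a contradiction.
\end{proof}

On $\Gamma$ let $\nu$ be the outer normal of $\omega$, and let $\kappa$ be the curvature, positive where $\omega$ is convex. Put
\[
Q(v,\psi)=\int_\omega\nabla v\cdot\nabla\psi+\int_\Gamma(\kappa-\lambda)v\psi\,ds,\qquad Q(v)=Q(v,v).
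\]
On $\Gamma$ we have $\nabla u=-\nu$ and $D^2u\,\nu=(\kappa-\lambda)\nu$, so that $\p_\nu u_e+(\kappa-\lambda)u_e=0$. Therefore
\begin{equation}\label{jacobi}
Q(u_e,\psi)=0\qquad\text{for all Lipschitz $\psi$ with compact support in }\omega\cup\Gamma .
\end{equation}

\begin{lemma}\label{lem:test}
Let $D$ be a free nodal domain of $u_e$. There is $c_D>0$ such that for every $\eps>0$ some $\phi\in C_c^\infty(K)$ satisfies
\[
\operatorname{supp}\phi\cap\overline\omega\subset D,\qquad\int_\omega\phi\ge c_D,\qquad Q(\phi)\le\eps .
\]
\end{lemma}

\begin{proof}
Let $v=|u_e|\chi_D$. By Lemma~\ref{lem:reg}, $Y=|u_{e^\perp}|\ge1/2$ at all points of $\omega\cup\Gamma$ in a neighbourhood $U$ of $\overline D\cap\Sigma$. Moreover, $f=v/Y$ tends to zero at $\overline D\cap\Sigma$. Take $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline D\cap\Sigma$.

For $\delta>0$, the function $\psi=\zeta^2(f-\delta)^+$ has compact support in $D$. So \eqref{jacobi} gives
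\[
\int_D Y^2\nabla f\cdot\nabla\psi=Q(v,Y\psi)-Q(Y,v\psi)=0 .
\]
It follows that $\int_{\{f>\delta\}}\zeta^2Y^2|\nabla f|^2\le4\int_Dv^2|\nabla\zeta|^2$, and hence $\int_D\zeta^2|\nabla f|^2<\infty$.

Let $\zeta_\delta=1-\zeta+\zeta\min\{1,(f/\delta-1)^+\}$. Then $v\zeta_\delta$ has compact support in $\omega\cup\Gamma$, and $\int v\zeta_\delta\to\int v>0$ as $\delta\to0$. By \eqref{jacobi},
\[
Q(v\zeta_\delta)=\int_Dv^2|\nabla\zeta_\delta|^2\le C\int_{D\cap U\cap\{f<2\delta\}}\zeta^2|\nabla f|^2+f^2|\nabla\zeta|^2\longrightarrow0 .
\]
We obtain $\phi$ from $(v\zeta_\delta-\delta')^+$ with small $\delta'$, by extension across $\Gamma$ and mollification.
\end{proof}

\subsection{The dual problem}

Let $\mu\ge0$ be a finite measure on $S^1$ with $\int\n\,d\mu=0$. Let $\mathcal U$ be the set of nonzero functions $0\le u\in H^1(\R^2)$ with compact support. For $u\in\mathcal U$ let $K(u)$ be the interior of the convex hull of its support, and put $L(u)=\int H_{K(u)}\,d\mu\ge0$. We define
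\[
\cD_\mu(u)=\Psi\big(F(u),M(u),L(u)\big),\qquad\Psi(F,M,L)=\max_{s>0}\,(s^2F-2s^3M+sL).
\]
Thus $\cD_\mu(u)$ is the maximum of $F-2M+L$ over all dilations of $u$, and it is invariant under translations and dilations. The maximum is attained at a single nondegenerate critical point, which is $s=1$ precisely if
\begin{equation}\label{nehari}
2F-6M+L=0 .
\end{equation}
The function $\Psi$ is smooth and strictly increasing in $F$ and $L$.

\begin{proposition}\label{prop:convex}
If $u$ minimizes $\cD_\mu$ on $\mathcal U$, then $u$ is continuous and $\{u>0\}$ is convex.
\end{proposition}

\begin{proof}
We dilate $u$ so that \eqref{nehari} holds. With $\Lambda=\cD_\mu(u)$ we then have
\[
F(u)-2M(u)+L(u)=\Lambda,\qquad 2M(u)+L(u)=2\Lambda .
\]
By the monotonicity of $\Psi$, $u$ solves \eqref{P} in $K=K(u)$ for its own mass, so the preceding lemmas apply. Differentiating $\cD_\mu(tu)$ at $t=1$ gives $\int|\nabla u|^2=M(u)$, that is, $\lambda=1$.

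Assume that $\omega\ne K$. By Lemma~\ref{lem:free}, some $u_e$ has a free nodal domain $D$, and we may suppose that $u_e<0$ on $D$. We construct $v\in\mathcal U$ and $L_*\ge L(v)$ with
\begin{equation}\label{goal}
F(v)-2M(v)+L_*<\Lambda,\qquad 2M(v)+L_*=2\Lambda .
\end{equation}
This is a contradiction. Indeed, $F_*=\Lambda+2M(v)-L_*$ exceeds $F(v)$, and the triple $(F_*,M(v),L_*)$ satisfies \eqref{nehari}. So $\cD_\mu(v)<\Psi(F_*,M(v),L_*)=\Lambda$.

\emph{Step 1.} For $t>0$ let
\[
u_t^+=\max\{u,u(\cdot+te)\},\qquad u_t^-=\min\{u,u(\cdot-te)\},\qquad L_t^\pm=L(u)\pm t\int(e\cdot\n)^-d\mu .
\]
Every function supported in the closure of $K\cup(K-te)$ has $L\le L_t^+$, and every function supported in the closure of $K\cap(K+te)$ has $L\le L_t^-$. Since $u_t^-$ is a translate of $\min\{u,u(\cdot+te)\}$, the values of $F-2M$ at $u_t^+$ and $u_t^-$ add up to twice its value at $u$. Hence, for one choice of the sign and a sequence $t\to0$,
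\[
F(u_t^\pm)-2M(u_t^\pm)+L_t^\pm\le\Lambda .
\]
We keep this sign and this sequence.

\emph{Step 2.} At a point of $\Sigma$ where $x\cdot e$ is maximal we have $\nu=e$. So there is a negative nodal domain $D'\ne D$. On each component of $\omega$, $u_e$ is harmonic with mean zero and is not identically zero. Therefore $\p D'\cap\omega$ contains a point where $\nabla u_e\ne0$. A small disc $B$ around this point is disjoint from $D$, and there is $\zeta\in C_c^\infty(B)$ with $\int\nabla(u_e)^+\cdot\nabla\zeta<0$. Replacing $\zeta$ by a small multiple, we have
\[
2\delta:=-2\int\nabla(u_e)^+\cdot\nabla\zeta-\int|\nabla\zeta|^2>0 .
\]
In $H^1(B)$ we have $u_t^\pm=u\pm t(u_e)^++o(t)$, and $-\Delta u=1$ in $B$. So $v_t=u_t^\pm\pm t\zeta$ satisfies, for small $t$,
\[
F(v_t)-2M(v_t)+L_t^\pm\le\Lambda-\delta t^2,\qquad|2M(v_t)+L_t^\pm-2\Lambda|\le C_1t .
\]

\emph{Step 3.} Take $\phi$ from Lemma~\ref{lem:test} with $\eps=\delta c_D^2/(2C_1^2)$. After cutting it off outside $\overline\omega$, it is supported in an open set $O\Subset K$ with the following properties. The set $O$ is disjoint from $\operatorname{supp}\zeta$, the function $u$ is nonincreasing in direction $e$ near $\overline O$, and the continuation $\hat u$ of $u|_\omega$ is defined on $O$ and negative on $O\setminus\overline\omega$. Then $v_t=u$ in $O$ for small $t$.

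Let $v=(\hat u+\tau\phi)^+$ in $O$ and $v=v_t$ elsewhere. Then $L(v)\le L_t^\pm$ for small $t$, and
\begin{align*}
M(v)&=M(v_t)+\tau\int_\omega\phi+O(\tau^2),\\
F(v)-2M(v)&=F(v_t)-2M(v_t)+\tau^2Q(\phi)+o(\tau^2),
\end{align*}
with errors that do not depend on $t$. For the second formula, note that the derivative of its left-hand side with respect to $\tau$ is
\[
-2\tau\int_{\{v>0\}}\phi\Delta\phi+\int_{\Gamma_\tau}\frac{1-|\nabla v|^2}{|\nabla v|}\,\phi\,ds,
\]
and that $|\nabla v|=1-\tau(\p_\nu\phi+(\kappa-1)\phi)+O(\tau^2)$ on the perturbed free boundary $\Gamma_\tau$.

For small $t$ we can choose $|\tau|\le C_1t/c_D$ such that $2M(v)+L_t^\pm=2\Lambda$. Then
\[
F(v)-2M(v)+L_t^\pm\le\Lambda-\tfrac12\delta t^2+o(t^2),
\]
which is \eqref{goal} with $L_*=L_t^\pm$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $\omega_0$ be steep, $w_0=w_{\omega_0}$ and $\mu=\mu_{\omega_0}$. The minimizers of $\cD_\mu$ on $\mathcal U$ are exactly the translates of the dilations of $w_0$.
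\end{proposition}

\begin{proof}
We have $F(w_0)=T(\omega_0)+A(\omega_0)$ and $M(w_0)=T(\omega_0)$. By \eqref{poh}, $w_0$ satisfies \eqref{nehari}, so $\cD_\mu(w_0)=G(\omega_0)$.

If $u\in\mathcal U$ is continuous and $\omega=\{u>0\}$ is convex, then with $s$ from Proposition~\ref{prop:compare},
\begin{equation}\label{chain}
\cD_\mu(u)\ge F(u^s)-2M(u^s)+L(u^s)\ge G(s\omega)\ge G(\omega_0).
\end{equation}
Equality throughout means that $u^s=w_{s\omega}$ and that $s\omega$ is a translate of $\omega_0$.

For $\eps>0$ let $\mu_\eps=\mu+\eps\,d\theta$. We claim that $\cD_{\mu_\eps}$ attains its minimum. Normalize a minimizing sequence by \eqref{nehari}. Then $2M+L=2\cD_{\mu_\eps}$ is bounded and $F\le3M$. The Sobolev inequality gives $M\le CF^{3/2}$, so $M$ is bounded away from zero. The perimeters of the convex hulls are at most $L/\eps$, so after translation all supports lie in a fixed disc. Along a weakly convergent subsequence, $M$ converges, while $F$ and $L$ are lower semicontinuous. The limit $u_\eps$ is therefore a minimizer.

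By Proposition~\ref{prop:convex}, \eqref{chain} applies to $u_\eps$. Hence, for every $u\in\mathcal U$,
\[
\cD_{\mu_\eps}(u)\ge\cD_{\mu_\eps}(u_\eps)\ge\cD_\mu(u_\eps)\ge G(\omega_0).
\]
Letting $\eps\to0$, we see that $w_0$ minimizes $\cD_\mu$. Any other minimizer has a convex positivity set by Proposition~\ref{prop:convex}, and so gives equality in \eqref{chain}.
\end{proof}

\section{Existence and uniqueness of minimizers}

\begin{theorem}[Minimizer in a convex container]\label{thm:main}
Let $\Omega\subset\R^2$ be any bounded open convex set and let $m_1,m_2>0$. Then $E$ attains its minimum in $X$. The minimizers are given by \eqref{h12} with a solution $u$ of \eqref{P}, and the following holds.
\begin{itemize}
\item[\emph{(a)}] Any two solutions of \eqref{P} are translates of each other.
\item[\emph{(b)}] The set $\omega=\{u>0\}=\{h_2>h_1\}$ is convex, and $\sqrt{h_2-h_1}$ is concave on it. Its boundary is $C^1$, and analytic inside $\Omega$.
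\item[\emph{(c)}] A continuous admissible function $u$ solves \eqref{P} if and only if $\omega=\{u>0\}$ is convex, $\Delta u$ is constant in $\omega$, and the heights \eqref{h12} satisfy, as $x\to z$ in $\omega$,
\begin{equation}\label{angle}
\begin{aligned}
\lim\,\big(\sigma|\nabla h_1|^2+|\nabla h_2|^2\big)&=2|\Phi(1)|&&\text{for }z\in\p\omega\cap\Omega,\\
\liminf\,\big(\sigma|\nabla h_1|^2+|\nabla h_2|^2\big)&\ge2|\Phi(1)|&&\text{for }z\in\p\omega\cap\p\Omega.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\omega_0$ be any stationary droplet of mass $m$. One exists by Proposition~\ref{prop:exist}. We dilate so that its pressure is $1$, and we put $w_0=w_{\omega_0}$ and $\mu=\mu_{\omega_0}$. Let $u$ be admissible in \eqref{P} with $F(u)\le F(w_0)$. By \eqref{slack},
\[
L(u)\le\int H_\Omega\,d\mu=L(w_0).
\]
As the masses agree, $\cD_\mu(u)\le\cD_\mu(w_0)$. By Proposition~\ref{prop:dual}, $u$ is a translate of a dilation of $w_0$, and equality of the masses excludes a nontrivial dilation. So $w_0$ solves \eqref{P}, and every solution is a translate of $w_0$. This proves existence and (a). Part (b) now follows from (C1) and Lemma~\ref{lem:reg}.

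By \eqref{h12}, $\sigma|\nabla h_1|^2+|\nabla h_2|^2=2|\Phi(1)||\nabla u|^2$. So the conditions in (c) are necessary by (b) and Lemma~\ref{lem:reg}. Conversely, assume them, and dilate so that $u=w_\omega$. Then $\liminf p\ge1/2$ at $\p\omega$, and \eqref{mono} shows that $\omega$ is steep. The measure $(|\nabla u|^2-1)\,ds$ is carried by $\p\omega\cap\p\Omega$. At each point of this set, an outer normal of $\Omega$ is also an outer normal of $\omega$, and $H_\omega=H_\Omega$ in that direction. Since the normal of $\omega$ is unique almost everywhere, \eqref{slack} holds. Thus $\omega$ is a stationary droplet, and the first part of the proof applies to it.
\end{proof}

\begin{remark}
Let $r_\Omega$ be the inradius of $\Omega$. For $m=\pi r^3/4$ with $r\le r_\Omega$, the lens $u=(r^2-|x-x_0|^2)^+/(2r)$ satisfies (c) whenever its support lies in $\overline\Omega$. If $\Omega$ is a disc and $m$ is larger, a multiple of $w_\Omega$ satisfies (c). This recovers the minimizers found in \cite{JHKPW} for a planar base.

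For $m>\pi r_\Omega^3/4$ every minimizer touches the wall. Otherwise it would satisfy (c) in a large disc, and so would be a lens. If $\Omega$ is strictly convex, the minimizer is then unique, because the translate midway between two minimizers would not touch the wall. By Lemma~\ref{lem:reg}, the droplet never reaches a corner of $\Omega$, however large its mass.
\end{remark}

We next return to the model with an adsorbed film. As in \cite[Section 5.1]{JHKPW}, let $W\ge0$ vanish only at $1$, with $W\le1$ on $(1,\infty)$ and $W(h)\to1$ as $h\to\infty$. Let $E_\eps$ be the energy \eqref{E} with $W((h_2-h_1)/\eps)$ in place of the characteristic function.

\begin{corollary}
Let $(h_1^\eps,h_2^\eps)$ minimize $E_\eps$ under the constraints of $X$, with the boundary condition $h_2-h_1=\eps$ instead of $h_2-h_1=0$. As $\eps\to0$, their distance in $H^1(\Omega)^2$ from the set of minimizers in Theorem~\ref{thm:main} tends to zero. If $\Omega$ is strictly convex and $m>\pi r_\Omega^3/4$, the whole family converges.
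\end{corollary}

\begin{proof}
The lim-inf inequality and the compactness from \cite[Section 5.1]{JHKPW} are unaffected by the boundary condition, and weak limits lie in $X$. The recovery sequence used there replaces $h=h_2-h_1$ by $(1-\eps|\Omega|/m_2)h+\eps$, which has the right boundary values. So every weak limit minimizes $E$, and the energies converge. Each of the three terms of the energy satisfies the lim-inf inequality separately. Hence the Dirichlet integrals converge, and the convergence is strong.
\end{proof}

\begin{corollary}\label{cor:torsion}
Let $\Omega$ be a convex domain and $0<A_0<|\Omega|$. Among the open subsets of $\Omega$ with area at most $A_0$, the torsional rigidity has a convex maximizer. It is the only maximizer, up to translations and null sets.
\end{corollary}

\begin{proof}
Let $\omega_m$ be the positivity set of a solution of \eqref{P}. The minimum $m^2/T(\omega_m)+A(\omega_m)$ is continuous in $m$, as one sees by multiplying competitors by constants. By Blaschke's theorem, (C2) and Theorem~\ref{thm:main}(a), the area $A(\omega_m)$ is continuous in $m$ as well. For small $m$, $\omega_m$ is a disc whose area tends to zero with $m$. As $m\to\infty$, comparison with $\Omega$ gives $T(\omega_m)\to T(\Omega)$, and hence $\omega_m\to\Omega$. So $A(\omega_m)=A_0$ for some $m$.

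Let $\omega'\subset\Omega$ be open with $A(\omega')\le A_0$ and $T(\omega')\ge T(\omega_m)$. Then $mw_{\omega'}/T(\omega')$ solves \eqref{P}. By Theorem~\ref{thm:main}, $\omega'$ is a translate of $\omega_m$ up to a null set.
\end{proof}

\section*{Discussion and Outlook}

For a planar convex container, the sharp-interface two-layer energy has one minimizer for each mass, up to translations. It can be recognized from its convexity, its constant pressure and the conditions \eqref{angle}. The first of these conditions is the Neumann triangle, and the second expresses that the wall can only push. In particular, as the mass grows, the passage from the free lens to a droplet that nearly fills the container involves no jump between competing shapes.

The theorem of \cite{JHKPW} for balls holds in every dimension, and we do not know whether Theorem~\ref{thm:main} extends to convex containers in $\R^d$ with $d\ge3$. Both main steps use the plane: the hodograph equation \eqref{pde} and the separation arguments in Lemma~\ref{lem:free}. The analogous question for drops with surface tension is also open in higher dimensions \cite{BDG}.

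We have not excluded nonconvex stationary solutions that fail to minimize the energy, and we have not proved uniqueness for fixed $\eps>0$. It would also be interesting to find a counterpart of Section 4 for the first Dirichlet eigenvalue, with a view to the eigenvalue version of Corollary~\ref{cor:torsion}.

\end{document}
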